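\documentclass[prd,aps,reprint,amsfonts,amssymb,amsmath,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\equaref}[1]{Eq.~(\ref{#1})}
\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\appref}[1]{Appendix~\ref{#1}}
\newcommand{\tabref}[1]{Table~\ref{#1}}
\newcommand{\GeV}{\,\text{GeV}}

\begin{document}

\title{Three-Flavoured Non-Resonant Leptogenesis at the 10 TeV Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The baryon asymmetry may originate in the decays of thermally produced heavy Majorana neutrinos. In the type-I seesaw with a hierarchical spectrum and vanishing initial abundances, this is known to work down to $M_1\sim10^6$ GeV, and scattering washout has been argued to exclude masses below about $10^5$ GeV in generic models. We show that the observed asymmetry can be generated at $M_1=1.2\times10^4$ GeV, with $M_3/M_2=M_2/M_1=\sqrt{10}$, Yukawa couplings smaller than one and no additional fields. When the contributions of the two heavier neutrinos to the light masses cancel, lepton number is violated by a dimension-seven interaction. Its washout falls so steeply with temperature that a long-lived lightest heavy neutrino gains more by decaying late than it loses by being scarce. We bound the solution of the three-flavoured kinetic equations analytically, and show that late decays cannot succeed appreciably below $10^4$ GeV. The price is a cancellation of a few parts in $10^8$ between the tree and one-loop contributions to the light neutrino masses.
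\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The Universe contains more matter than antimatter, and the Standard Model (SM) does not explain why. The excess is measured by the baryon-to-photon ratio, for which the Cosmic Microwave Background gives \cite{Planck}
\[
\eta_B=(6.10\pm0.04)\times10^{-10}.
\]
In thermal leptogenesis \cite{FY}, the heavy Majorana neutrinos $N_i$ of the type-I seesaw \cite{seesaw} are produced by the plasma and decay out of equilibrium. The decays leave a lepton asymmetry which sphalerons partly transfer to baryons. For a strongly hierarchical spectrum, the Davidson-Ibarra (DI) bound on the CP-asymmetry requires $M_1\gtrsim10^9$ GeV \cite{DI}. Lower scales are of interest because they need lower reheating temperatures and lie closer to experiment.

Corrections of higher order in $M_1/M_{2,3}$ escape the DI bound if the contributions of $N_2$ and $N_3$ to the light masses are large and cancel \cite{Hambye}. Raidal, Strumia and Turzy\'nski gave a texture with this property and applied it, with supersymmetry, at $M_1=10^6$ GeV \cite{RST}. The same scale was reached with nearly conserved $B-L$ in \cite{RPR}. Moffat, Pascoli, Petcov, Schulz and Turner \cite{Moffat} scanned the non-supersymmetric seesaw with $M_2>3M_1$, $M_3>3M_2$ and a vanishing initial abundance. They found $M_1=10^6$ GeV, or $10^{6.7}$ GeV once the decays and inverse decays of $N_2$ were included. We know of no lower value in this setting.

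A second obstacle is unrelated to neutrino masses. The absorptive part of the decay amplitude is itself a scattering amplitude, so a large CP-asymmetry implies a fast washout. For non-degenerate neutrinos with massless decay products and no initial abundance, Racker found that this requires $M_1\gtrsim8\times10^4$ GeV in the inert doublet model \cite{Racker}. A generic estimate gives $1.4\times10^5$ GeV \cite{Dutta}. Ref.~\cite{Racker} also showed that late decays evade this washout if a new interaction supplies the $N_1$ population, and noted that otherwise a longer lifetime comes with a smaller abundance.

Lower masses are accessible to other mechanisms. Examples are resonant leptogenesis \cite{resonant}, heavy neutrino oscillations \cite{ARS} and the thermal lepton flavour coherences proposed in \cite{LiPilaftsis}. Oscillations work for non-degenerate masses near $5$ TeV, given a reheating temperature of about $2\times10^8$ GeV \cite{Garbrecht}. The scale of leptogenesis from decays can also be lowered by adding scalars \cite{scoto,Spalding}.

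In this article we keep the field content, mass ratios and initial conditions of \cite{Moffat} and lower $M_1$ by almost two orders of magnitude, which also takes it below the limits of \cite{Racker,Dutta}. We use the enhanced CP-asymmetry of \cite{Hambye,RST} and the late decays of \cite{Racker}. The new observation is that, in combination, they need no extra source of $N_1$: \emph{when the washout is of dimension seven, the attainable asymmetry grows as the $N_1$ coupling is reduced}. This continues until the decays are pushed past sphaleron freeze-out. Our solutions are much more finely tuned than those admitted in \cite{Moffat}, and we quantify this below.

The paper is organised as follows. In \secref{sec:numass} we construct the Yukawa matrix. \secref{sec:TL} gives the CP-asymmetry and the kinetic equations, and \secref{sec:methods} explains how we solve them. In \secref{sec:results} we present viable solutions and a lower bound on $M_1$. We discuss the fine-tuning and the accuracy in \secref{sec:FT} and conclude in \secref{sec:concl}. All numbers are evaluations of the formulae shown; no scan or simulation is involved.

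\section{Neutrino Masses and the Aligned Seesaw}\label{sec:numass}
We add three singlets $N_i$ to the SM, with
\[
\mathcal L\supset-Y_{\alpha i}\overline{L_\alpha}\tilde\Phi N_i-\tfrac12M_i\overline{N_i^c}N_i+\text{h.c.}
\]
Let $Y_i$ denote the columns of $Y$ and let $v=174$ GeV. For $M_i\gg v$, the light mass matrix at one loop is \cite{LMP,Moffat}
\begin{equation}\label{eq:mnu}
\begin{aligned}
m_\nu&=v^2\sum_i f_i\,Y_iY_i^T,\qquad f_i=\frac{1-l_i}{M_i},\\
l_i&=\frac{m_H^2\ln(M_i^2/m_H^2)+3m_Z^2\ln(M_i^2/m_Z^2)}{32\pi^2v^2}.
\end{aligned}
\end{equation}
It must equal $\sum_i m_iU_iU_i^T$, where $U_i$ are the columns of the PMNS matrix. We take normal ordering with $m_1=0$ and define
\[
a_\pm=\sqrt{m_3}\,U_3\pm i\sqrt{m_2}\,U_2 ,
\]
so that the target is $\frac12(a_+a_-^T+a_-a_+^T)$. For complex $\rho$ and real $\Lambda$, put $b=a_--\rho^2a_+$ and
\begin{equation}\label{eq:Y}
\begin{gathered}
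Y_1=\frac{\rho\,a_+}{v\sqrt{f_1}},\qquad
Y_2=\frac{\Lambda a_++b/\Lambda}{2v\sqrt{f_2}},\\
Y_3=i\,\frac{\Lambda a_+-b/\Lambda}{2v\sqrt{f_3}}.
\end{gathered}
\end{equation}
Then \equaref{eq:mnu} gives $\rho^2a_+a_+^T+\frac12(a_+b^T+b\,a_+^T)$, which is the target for every $\rho$ and $\Lambda$. This is a slice of the loop-corrected Casas-Ibarra parametrisation \cite{CI,LMP}, and for $\Lambda\gg1$ it has the structure of the texture of \cite{RST}. Higher loops are treated in \appref{sec:loops}.

We shall need $\Lambda\sim10^5$. Up to terms of relative size $\Lambda^{-2}$, both $Y_2$ and $Y_3$ then point along $\hat a=a_+/|a_+|$. This alignment is forced whenever $Y_{2,3}$ are large and $Y_1$ is not. Indeed, with $h_\pm=v(\sqrt{f_2}Y_2\pm i\sqrt{f_3}Y_3)$, the pair contributes $\frac12(h_+h_-^T+h_-h_+^T)$ to $m_\nu$. The Frobenius norm of this matrix is at least $|h_+||h_-|/\sqrt2$, so one of $h_\pm$ must be small.

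The flavour fractions $p_\alpha=|\hat a_\alpha|^2$ are fixed by low energy parameters. We use the inputs of \cite{Moffat}: $\theta_{12}=33.63^\circ$, $\theta_{13}=8.52^\circ$, $\theta_{23}=48.7^\circ$, $m_2=8.60$ meV and $m_3=50.15$ meV. The triangle inequality gives $p_\mu\geq0.20$ and $p_\tau\geq0.11$ for all phases. We choose the Majorana phase so that the two terms of $a_{+e}$ add, which gives $p_e=0.12$. The only property used below is
\begin{equation}\label{eq:pmin}
p_\alpha\geq0.1\qquad(\alpha=e,\mu,\tau).
\end{equation}

\section{Thermal Leptogenesis}\label{sec:TL}
\subsection{Effective Interactions and the CP-Asymmetry}\label{sec:eps}
The exchange of $N_{2,3}$ with momentum $q$ gives one amplitude that violates lepton number and one that conserves it,
\[
A_{\alpha\beta}=\sum_{j=2,3}\frac{Y_{\alpha j}Y_{\beta j}M_j}{M_j^2-q^2},\qquad
B_{\alpha\beta}=\sum_{j=2,3}\frac{Y_{\alpha j}Y^*_{\beta j}}{M_j^2-q^2}.
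\]
The constant $A_{\alpha\beta}(0)$ is the coefficient of the Weinberg operator. Processes at energies below $M_2$ depend on its full, loop-corrected value, which is of order $m_\nu/v^2$. Its effect on the washout is negligible at our temperatures, and it contributes about $10^{-12}$ to the CP-asymmetry, so we drop it.\footnote{Inserting \equaref{eq:Y} in the tree-level expression for $A(0)$ leaves a remainder proportional to $l_3-l_2\simeq0.01$. This is precisely what the loop correction cancels, in the scatterings and in the absorptive part of the decay as well as in $m_\nu$.} With $\lambda=|Y_2|$, the leading terms that remain are
\begin{equation}\label{eq:c67}
\begin{aligned}
A_{\alpha\beta}&=\hat a_\alpha\hat a_\beta\,c_7\,q^2,& c_7&=\frac{\lambda^2}{M_2}\left(\frac1{M_2^2}-\frac1{M_3^2}\right),\\
B_{\alpha\beta}&=\hat a_\alpha\hat a^*_\beta\,c_6,& c_6&=\frac{\lambda^2}{M_2}\left(\frac1{M_2}+\frac1{M_3}\right).
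\end{aligned}
\end{equation}

Let $\hat y=Y_1/|Y_1|$. The standard flavoured asymmetries of $N_1$ decay \cite{CRV} become
\begin{equation}\label{eq:epsa}
\epsilon_\alpha=\frac1{8\pi}\sum_\beta\Im\!\left[G\,\hat y^*_\alpha\hat y^*_\beta\hat a_\alpha\hat a_\beta+G'\,\hat y^*_\alpha\hat y_\beta\hat a_\alpha\hat a^*_\beta\right],
\end{equation}
with $G=\kappa\,c_7M_1^3$ and $G'=\kappa'c_6M_1^2$. In terms of $w_j=M_1^2/M_j^2$, the factor $\kappa'$ is a weighted mean of the $1/(1-w_j)$, and
\[
\kappa=\frac{g(w_2)-g(w_3)}{w_2-w_3}.
\]
Here $g$ is the sum of the vertex and self-energy functions,
\[
\begin{aligned}
g(w)&=\frac{(1+w)\ln(1+w)-w}{w^2}+\frac1{1-w}\\
&=\frac32+\frac56w+\frac{13}{12}w^2+\frac{19}{20}w^3+\dots
\end{aligned}
\]
All its Taylor coefficients are positive. Hence $M_2\geq3M_1$ and $M_3\geq3M_2$ imply $5/6\leq\kappa\leq0.983$ and $\kappa'\leq9/8$, and there is no resonant enhancement. For mass ratios $\sqrt{10}$, $\kappa=0.964$.

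In \equaref{eq:Y}, $\hat y$ is parallel to $\hat a$. The $G'$ term then vanishes and
\begin{equation}\label{eq:eps}
\epsilon_\alpha=p_\alpha\epsilon,\qquad\epsilon=\frac{\kappa}{8\pi}c_7M_1^3\sin\varphi,
\end{equation}
where $\varphi=-2\arg\rho$ is a free phase.

\subsection{Kinetic Equations with Three Flavours}\label{sec:BE}
We write $z=M_1/T$ and $H=T^2/M_0$, with $M_0=M_P/(1.66\sqrt{g_*})=7.11\times10^{17}$ GeV. The decay parameter is $K_1=|Y_1|^2M_0/(8\pi M_1)$. Densities are measured in units of $2T^3/\pi^2$ and the collision terms use Maxwell-Boltzmann statistics.

A feebly coupled $N_1$ is not in kinetic equilibrium, so we follow each momentum mode $k=|\vec p\,|/T$, as in \cite{BH}:
\begin{equation}\label{eq:F}
\frac{\partial F}{\partial z}=-\frac{K_1z^2}{E}\left(F-e^{-E}\right),\qquad F(k,0)=0,
\end{equation}
where $E=\sqrt{z^2+k^2}$. The abundance and the net decay rate are
\[
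n_{N_1}=\frac12\int_0^\infty dk\,k^2F,\qquad S=-\frac{dn_{N_1}}{dz}.
\]

Let $\mathbf n=(n_e,n_\mu,n_\tau)$ be the asymmetries in $B/3-L_\alpha$, and $n=\sum_\alpha n_\alpha$. With the sphalerons and all SM Yukawa interactions in equilibrium \cite{NNRR},
\begin{equation}\label{eq:C}
\begin{gathered}
\frac{\mu_{\ell_\alpha}+\mu_\Phi}{T}=-\frac{12}{\pi^2}X_\alpha,\qquad\mathbf X=C\mathbf n,\\
C_{\alpha\beta}=\frac{\delta_{\alpha\beta}}3+\frac{20}{711}.
\end{gathered}
\end{equation}
For $z\geq20$ the asymmetries obey
\begin{equation}\label{eq:BE}
\frac{dn_\alpha}{dz}=\epsilon_\alpha S-2p_\alpha\left[\omega(X_\alpha+\bar X)+\omega'(X_\alpha-\bar X)\right],
\end{equation}
where $\bar X=\sum_\beta p_\beta X_\beta$. The rates of the $\Delta L=2$ and flavour-changing scatterings are derived in \appref{sec:rates}:
\begin{equation}\label{eq:rates}
\omega=\frac{1440}{\pi^5}\frac{c_7^2M_1^5M_0}{z^6},\qquad
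\omega'=\frac{42}{\pi^5}\frac{c_6^2M_1^3M_0}{z^4}.
\end{equation}
These scatterings were not included in \cite{Moffat}. At our scales they are what limits the asymmetry.

We stop the evolution at sphaleron freeze-out, $T_s=131.7$ GeV \cite{sphaleron}, or $z_s=M_1/T_s$. With the conversion and dilution factors used in \cite{Moffat}, and $1/\zeta(3)$ for our normalisation,
\begin{equation}\label{eq:eta}
\eta_B=\frac{28}{79}\,\frac{86}{2387}\,\frac{n(z_s)}{\zeta(3)}=1.06\times10^{-2}\,n(z_s).
\end{equation}

For our solutions, \equaref{eq:BE} is needed only below $T_0=600$ GeV. There the inverse decays of all three $N_i$ contribute less than $10^{-8}$ to the washout rates, whereas $\omega>3\times10^{-3}$, so we have omitted them. The flavour-changing rate is below $5\times10^{-10}\,T$ and falls as $T^5$, while the muon Yukawa coupling damps flavour coherences at a rate $3\times10^{-9}\,T$ \cite{Moffat}. The off-diagonal entries of the density matrix may therefore be neglected.

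We shall use the quadratic form $\mathcal E=\mathbf n^TC\,\mathbf n$. From \equaref{eq:BE},
\begin{equation}\label{eq:E}
\begin{gathered}
\frac{d\mathcal E}{dz}=2S\sum_\alpha X_\alpha\epsilon_\alpha-2\omega Q_+-2\omega'Q_-,\\
Q_\pm=\sum_{\alpha,\beta}p_\alpha p_\beta(X_\alpha\pm X_\beta)^2.
\end{gathered}
\end{equation}
The eigenvalues of $C$ are $33/79$, along $(1,1,1)$, and $1/3$ twice. It follows that
\begin{equation}\label{eq:norms}
n^2\leq\frac{79}{11}\,\mathcal E,\qquad\mathcal E\leq3|\mathbf X|^2 .
\end{equation}

\section{Analytical Methods}\label{sec:methods}
A scaling argument shows where to look. Suppose that an operator of dimension $d$ generates both $\epsilon$ and the washout. The washout exponent accumulated after a time $z$ then scales as $\epsilon^2(M_0/M_1)z^{9-2d}$. For $K_1\ll1$, an abundance of order $K_1$ is produced and decays at $z\sim K_1^{-1/2}$. Keeping the exponent of order one at that time gives
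\begin{equation}\label{eq:scaling}
n\sim K_1\epsilon\propto K_1^{(13-2d)/4}\sqrt{M_1/M_0}.
\end{equation}
For $d=5$ and $d=6$, the cases relevant to \cite{Racker} and \cite{RPR}, nothing is gained by lowering $K_1$. For $d=7$ the power of $K_1$ is negative. We now replace this estimate by inequalities.

\subsection{The $N_1$ Abundance}
The solution of \equaref{eq:F} is
\begin{equation}\label{eq:Fsol}
F=\int_0^zdz'\,\frac{K_1z'^2}{E'}\,e^{-E'}\exp\left(-\int_{z'}^zdz''\,\frac{K_1z''^2}{E''}\right).
\end{equation}
Inverse decays populate the $(z',k)$ quadrant with weight $\frac12K_1k^2z'^2e^{-E'}/E'$. In polar coordinates, the total weight and its second moments are
\begin{equation}\label{eq:r}
r=\frac{3\pi}4K_1,\qquad\langle k^2\rangle=\langle z'^2\rangle=15.
\end{equation}
Integrating over $k$ alone gives the production rate $P(z)=\frac12K_1z^3\mathcal K_1(z)$, where $\mathcal K_1$ is a modified Bessel function.

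Define $x=K_1z^2/2$. Since $z-k^2/(2z)\leq z^2/E\leq z$, the last factor in \equaref{eq:Fsol} lies between $e^{-x}$ and one. Therefore $S\leq rK_1z$ and
\[
S\geq K_1z\,e^{-x}\left[r-\frac{15r}{2z^2}-\int_z^\infty\!P\,dz'\right]-P(z).
\]
Our solutions have $3\times10^{-4}\leq K_1\leq10^{-3}$ and $x\leq4$. For $z\geq20$, the two terms containing $P$ are then less than $10^{-3}$ of the first. Hence
\begin{equation}\label{eq:S}
\begin{aligned}
&0<S\leq rK_1z&&\text{for }z\geq20,\\
&S\geq0.99\,rK_1z\,e^{-x}&&\text{for }z\geq30.
\end{aligned}
\end{equation}

\subsection{Reduction to One Integral}
If the three $n_\alpha$ were equal, $n$ would be washed out at the rate $W=\frac{44}{79}\,\omega$. The corresponding exponent is
\begin{equation}\label{eq:tau}
\tau(z)=\int_z^\infty W\,dz'=\frac{12672}{79\pi^5}\,c_7^2M_0T^5 .
\end{equation}
With $z_0=M_1/T_0$, we write the exact solution of \equaref{eq:BE} as
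\begin{equation}\label{eq:sol}
n(z_s)=\epsilon\int_{z_0}^{z_s}dz\,S\,e^{\tau(z_s)-\tau(z)}+n_{\rm in}+n_{\rm fl}.
\end{equation}
Here $n_{\rm in}$ is the remnant of whatever asymmetry existed at $z_0$, and $n_{\rm fl}$ is due to incomplete flavour equilibration. For the parameters of the next section, \appref{sec:flav} proves that
\begin{equation}\label{eq:errors}
|n_{\rm in}|<10^{-12},\qquad|n_{\rm fl}|<0.004\,|\epsilon|\,r,
\end{equation}
for any initial state with $\mathcal E(z_0)\leq1$.

The first inequality makes the result independent of the asymmetries generated above $T_0$, including those from $N_2$ and $N_3$. It also covers the opposite-sign asymmetry generated while $N_1$ is produced. That asymmetry is erased, so the final one is of order $\epsilon K_1$, and not of order $\epsilon K_1^2$ as in ordinary weak washout \cite{BDP}.

\section{Results}\label{sec:results}
\subsection{Viable Solutions from Late $N_1$ Decays}\label{sec:viable}
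Take $1.2\times10^4\GeV\leq M_1\leq2\times10^4\GeV$, mass ratios $M_3/M_2=M_2/M_1=\sqrt{10}$, and $\sin\varphi=1$. We fix $|\rho|$ and $\Lambda$ in \equaref{eq:Y} by
\begin{equation}\label{eq:choice}
K_1=\frac8{z_s^2},\qquad\tau(z_s)=\frac1{16}.
\end{equation}
By \equaref{eq:tau}, the second condition is $c_7=2.057\times10^{-15}\GeV^{-3}$. Sphalerons now freeze out at $x=4$, and $\tau=2x^{-5/2}$. Equations~(\ref{eq:eps}) and (\ref{eq:r}) give
\begin{equation}\label{eq:er}
\epsilon r=\tfrac34\kappa\,c_7T_s^2M_1=2.58\times10^{-7}\,\frac{M_1}{10^4\GeV}.
\end{equation}

The integrand of \equaref{eq:sol} is positive, so we may discard the region $x<3/4$. What remains has $z>39$. By \equaref{eq:S}, the first term of \equaref{eq:sol} is thus at least $0.99\,e^{1/16}I\,\epsilon r$, where
\[
I=\int_{3/4}^4dx\,e^{-\psi(x)},\qquad\psi(x)=x+2x^{-5/2}.
\]
Because $\psi$ is convex, it lies below its chords. An interval $[x_a,x_b]$ therefore contributes at least $(x_b-x_a)(e^{-\psi_a}-e^{-\psi_b})/(\psi_b-\psi_a)$. The seven terms in \tabref{tab:chords} give $I>0.194$.

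\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
$[x_a,x_b]$&$\psi_a$&$\psi_b$&lower bound\\\hline\hline
$[0.75,1]$&$4.8556$&$3.0000$&$0.00565$\\
$[1,1.25]$&$3.0000$&$2.3949$&$0.01710$\\
$[1.25,1.5]$&$2.3949$&$2.2258$&$0.02483$\\
$[1.5,2]$&$2.2258$&$2.3536$&$0.05068$\\
$[2,2.5]$&$2.3536$&$2.7024$&$0.04011$\\
$[2.5,3]$&$2.7024$&$3.1283$&$0.02729$\\
$[3,4]$&$3.1283$&$4.0625$&$0.02845$
\end{tabular}
\caption{Chord bounds on the contributions to $I$.}\label{tab:chords}
\end{table}

Subtracting the errors in \equaref{eq:errors} leaves $n(z_s)>0.200\,\epsilon r$. With Eqs.~(\ref{eq:eta}) and (\ref{eq:er}) we obtain our main result,
\begin{equation}\label{eq:main}
\eta_B>5.46\times10^{-10}\,\frac{M_1}{10^4\GeV}.
\end{equation}
At $M_1=1.2\times10^4$ GeV this exceeds $6.5\times10^{-10}$. The source is proportional to $\sin\varphi$, while the rates and $m_\nu$ do not depend on $\varphi$. There is therefore a value of $\varphi$ which reproduces the observed $\eta_B$ together with the oscillation data.

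\tabref{tab:BP} lists the two ends of the mass range as scenarios $S_A$ and $S_B$. In both, the surviving asymmetry is generated below about $300$ GeV. Since $z\mathcal K_1(z)\leq1$, the fraction of $r$ produced before a time $z$ is at most $2z^3/(9\pi)$. A reheating temperature of $2M_1$ thus costs less than $1\%$ of the $N_1$ abundance.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c}
&$S_A$&$S_B$\\\hline\hline
$M_1$ (GeV)&$1.2\times10^4$&$2.0\times10^4$\\
$M_2$ (GeV)&$3.8\times10^4$&$6.3\times10^4$\\
$M_3$ (GeV)&$1.2\times10^5$&$2.0\times10^5$\\
$|Y_1|$&$2.0\times10^{-8}$&$1.6\times10^{-8}$\\
$|Y_2|$&$0.35$&$0.76$\\
$|Y_3|$&$0.63$&$1.4$\\
$K_1$&$9.6\times10^{-4}$&$3.5\times10^{-4}$\\
$\epsilon$&$1.36\times10^{-4}$&$6.3\times10^{-4}$\\
$c_6v^2$&$3.5\times10^{-6}$&$5.8\times10^{-6}$\\
F.T.&$2\times10^7$&$5\times10^7$\\\hline
$\eta_B$&$>6.5\times10^{-10}$&$>10.9\times10^{-10}$
\end{tabular}
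\caption{Two scenarios defined by Eqs.~(\ref{eq:Y}) and (\ref{eq:choice}), with $\sin\varphi=1$. The fine-tuning F.T. is given by \equaref{eq:FT}.}\label{tab:BP}
\end{table}

\subsection{A Lower Bound on $M_1$ for Late Decays}\label{sec:floor}
We next ask whether other parameters could do better. Let $\hat y$, $\hat a$ and $\lambda$ be arbitrary, with $M_2\geq3M_1$ and $M_3\geq3M_2$. The first term in the sum of \equaref{eq:epsa} is symmetric in $\alpha,\beta$ and the second is antisymmetric. Since $\sum_{\alpha,\beta}|\hat y_\alpha\hat y_\beta|^2=1$, the Cauchy-Schwarz inequality gives
\[
\Big|\sum_\alpha X_\alpha\epsilon_\alpha\Big|\leq\frac{G\sqrt{Q_+}+G'\sqrt{Q_-}}{16\pi}.
\]
We insert this in \equaref{eq:E} and maximise over $Q_\pm$:
\[
\frac{d\mathcal E}{dz}\leq\frac{S^2}{512\pi^2}\left(\frac{G^2}{\omega}+\frac{G'^2}{\omega'}\right).
\]
The couplings $c_6$ and $c_7$ cancel on the right. Inverse decays would only add negative terms.

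By linearity, the asymmetry $n_{\rm late}$ generated at $z>20$ is the solution with $\mathcal E(20)=0$. Using Eqs.~(\ref{eq:rates}) and (\ref{eq:norms}) and the limits on $\kappa$ and $\kappa'$,
\begin{equation}\label{eq:general}
n_{\rm late}^2\leq2.92\times10^{-4}\,\frac{M_1}{M_0}\int_{20}^{z_s}dz\,S^2\left(z^6+45z^4\right).
\end{equation}
This holds for every flavour structure and any amount of fine-tuning.

For $K_1\ll1$, \equaref{eq:Fsol} gives $S=rK_1z\,e^{-x}$ up to relative corrections of order $K_1\ln z$ and $z^{-2}$. At leading order the integral is
\[
\frac{9\pi^2}{32}\,z_s\times\frac1{\sqrt t}\int_0^tdt'\,t'^{7/2}e^{-t'},\qquad t=K_1z_s^2 .
\]
The second factor has its maximum at $t\simeq7.3$, where it is below $3.87$. Hence $|n_{\rm late}|\lesssim0.056\,M_1/\sqrt{M_0T_s}$, or
\begin{equation}\label{eq:floor}
|\eta_B^{\rm late}|\lesssim6.2\times10^{-10}\,\frac{M_1}{10^4\GeV}.
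\end{equation}
Near the maximum $K_1\simeq10^{-3}$, and the neglected terms amount to a few percent.

The lowest mass at which late decays succeed therefore lies between about $1.0\times10^4$ GeV and $1.2\times10^4$ GeV. We stress that \equaref{eq:floor} does not constrain asymmetries generated at $z<20$, such as those from oscillations, and that it assumes a vanishing initial abundance.

\section{Discussion of Fine-tuning and Accuracy}\label{sec:FT}
The measure of \cite{Moffat} is the sum of the singular values of the one-loop mass matrix, divided by the same sum for $m_\nu$. For \equaref{eq:Y} it is
\begin{equation}\label{eq:FT}
\text{F.T.}\simeq(l_3-l_2)\frac{\lambda^2v^2}{M_2(m_2+m_3)}.
\end{equation}
This is $2\times10^7$ in $S_A$, compared with a few hundred at $M_1=10^6$ GeV in \cite{Moffat}. Equivalently, $Y_2$ and $Y_3$ must be adjusted to a relative precision $\Lambda^{-2}\sim10^{-10}$. We offer no symmetry that explains this, and we do not claim an improvement at fixed fine-tuning. The smallness of $Y_1$, on the other hand, is protected by the parity $N_1\to-N_1$.

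The scan of \cite{Moffat} could not reach these points. It was set up for strong washout, and it stopped at F.T. of order $10^3$ so that two-loop masses could be neglected. \appref{sec:loops} shows that higher loops shift the point at which the cancellation occurs without removing it. Larger couplings alone would not suffice, since they drop out of \equaref{eq:general}; the decays must also be late.

Equation~(\ref{eq:main}) is a bound on the solution of the leading-order kinetic equations. The contact approximation in \equaref{eq:rates} has relative corrections of order $80T^2/M_2^2$, which is below $1\%$ for $x\geq3/4$. We have not computed radiative and thermal corrections to the rates, or the effects of quantum statistics and of the electroweak crossover. These are expected to be modest, because the decays are non-relativistic and the scatterings have $\sqrt s\simeq9T$. They could nevertheless exceed the margin of about $7\%$ in $S_A$, which is why we also give $S_B$. If the true washout rate is larger by some factor, \equaref{eq:choice} is restored by dividing $c_7$, and hence $\eta_B$, by the square root of that factor. Leptogenesis at $M_1=2\times10^4$ GeV thus survives a threefold increase in the washout rate, or a $40\%$ reduction of the source.

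The total light-heavy mixing is $c_6v^2$. It gives
\[
\text{BR}(\mu\to e\gamma)\simeq\frac{3\alpha_{\rm em}}{8\pi}\,p_ep_\mu(c_6v^2)^2<10^{-14}
\]
in both scenarios, below the limit of $1.5\times10^{-13}$ \cite{MEG}. Couplings of this size also affect the running of the Higgs quartic above $M_3$ \cite{IPT}. We have not required the model to remain valid up to the Planck scale.

\section{Summary and Conclusions}\label{sec:concl}
We have shown that non-resonant thermal leptogenesis in the type-I seesaw is viable at $M_1\simeq10^4$ GeV, for a mildly hierarchical spectrum and a vanishing initial abundance. At leading order the observed asymmetry is obtained at $M_1=1.2\times10^4$ GeV, with a reheating temperature of the same order. This compares with $10^6$ GeV in \cite{Moffat,RPR} and with the washout limits of about $10^5$ GeV in \cite{Racker,Dutta}. The calculation includes three flavours, spectator effects and the scatterings mediated by the two heavier neutrinos.

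The cancellation that keeps the light neutrinos light also removes the leading $\Delta L=2$ washout. What remains falls as $T^7$, so a small population of long-lived $N_1$ with a large CP-asymmetry is sufficient. The scale is then set by sphaleron freeze-out, through $n\propto M_1/\sqrt{M_0T_s}$, and our solutions come within about $20\%$ of the lowest mass that late decays allow. They require severe fine-tuning. Whether a symmetry can enforce the cancellation, and whether $\mu\to e$ conversion can test it, are left for future work.

\appendix
\section{Scattering Rates}\label{sec:rates}
Consider a massless $2\to2$ process whose squared amplitude, summed over gauge indices and averaged over angles, is $c\,s^m$. Before symmetry factors, its reaction density is
\begin{equation}\label{eq:gamma}
\begin{aligned}
\gamma&=\frac{T}{512\pi^5}\int_0^\infty ds\,c\,s^{m+1/2}\,\mathcal K_1(\sqrt s/T)\\
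&=\frac{4^{m+1}m!\,(m+1)!}{512\pi^5}\,c\,T^{2m+4}.
\end{aligned}
\end{equation}
The coefficient of $c\,T^{2m+4}/\pi^5$ is $1/16$, $3/2$ and $72$ for $m=1,2,3$. For $m=3$ the mean value of $s$ is $80T^2$. Below, $t=-\xi s$ and $u=-(1-\xi)s$, with $\xi$ uniform on $[0,1]$, and we factor out $p_\alpha p_\beta$.

\emph{Processes with $\Delta L=2$.} Take two leptons with momenta $p_{1,2}$ and $SU(2)$ indices $a,c$, and two Higgs bosons with momenta $k_{1,2}$ and indices $b,d$, all incoming. The amplitude is a spinor product of squared modulus $|2p_1\cdot p_2|$, multiplied by $\varepsilon_{ab}\varepsilon_{cd}A_1+\varepsilon_{ad}\varepsilon_{cb}A_2$. Here $A_i=c_7(p_1+k_i)^2$. Summing over the indices,
\[
\sum|\mathcal M|^2=4\,|2p_1\cdot p_2|\left(A_1^2+A_2^2+A_1A_2\right).
\]
The angular averages in the two channels are
\[
\begin{aligned}
\ell\Phi\to\bar\ell\bar\Phi:&\quad4c_7^2\langle-t(s^2+u^2+su)\rangle=\tfrac53c_7^2s^3,\\
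\ell\ell\to\bar\Phi\bar\Phi:&\quad4c_7^2\langle s(t^2+u^2+tu)\rangle=\tfrac{10}3c_7^2s^3.
\end{aligned}
\]
The second channel has a symmetry factor $1/4$. It occurs twice, because $\Phi\Phi\to\bar\ell\bar\ell$ is a distinct reaction. The total is $c=\frac{10}3c_7^2$, so $\gamma_7=240\,c_7^2T^{10}/\pi^5$.

There are two checks. For a constant amplitude $A$ the same counting gives $3A^2T^6/(4\pi^5)$, which reproduces the low-temperature washout of \cite{BDP}. Also, the projection of the first channel on the $SU(2)$-singlet $J=1/2$ wave is proportional to $2A(s)+\int_0^12\xi A(u)\,d\xi$. This equals $3A$ for a constant amplitude and $\frac53c_7s$ in our case, matching the first two coefficients of $2g(w)$, as unitarity requires.

\emph{Flavour-changing processes.} The processes $\ell_\beta\Phi\to\ell_\alpha\Phi$ and $\ell_\beta\bar\Phi\to\ell_\alpha\bar\Phi$ each have $\sum|\mathcal M|^2=4c_6^2s|u|$, while $\ell_\beta\bar\ell_\alpha\to\Phi\bar\Phi$ has $4c_6^2tu$. These agree with the low-energy limits of the cross sections in \cite{RPR}. The averages sum to $\frac{14}3c_6^2s^2$, so $\gamma_6=7c_6^2T^8/\pi^5$. The CP-conjugate processes contribute equally.

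With $\hat\mu_\alpha=(\mu_{\ell_\alpha}+\mu_\Phi)/T$, the density of $B/3-L_\alpha$ changes at the rate
\[
2\sum_\beta p_\alpha p_\beta\left[\gamma_7(\hat\mu_\alpha+\hat\mu_\beta)+\gamma_6(\hat\mu_\alpha-\hat\mu_\beta)\right].
\]
We divide by $2HzT^3/\pi^2$ and use \equaref{eq:C}. This yields \equaref{eq:BE} with $\omega=6\gamma_7/(HzT^3)$ and $\omega'=6\gamma_6/(HzT^3)$, which is \equaref{eq:rates}.

\section{Initial Conditions and Flavour Equilibration}\label{sec:flav}
We prove \equaref{eq:errors} for the parameters of \secref{sec:viable}, where $z_0\geq20$, $z_s\geq91$ and $\epsilon>0$. From \equaref{eq:c67}, $c_6/c_7=4.62M_1$, so
\begin{equation}\label{eq:ratio}
\omega/\omega'<1.61/z^2 .
\end{equation}
Since \equaref{eq:BE} is linear, we treat the initial condition and the source separately.

\emph{Initial condition.} Set $S=0$. By Eqs.~(\ref{eq:pmin}) and (\ref{eq:norms}),
\[
Q_++Q_-=4\sum_\alpha p_\alpha X_\alpha^2\geq\tfrac2{15}\,\mathcal E .
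\]
As $\omega'>\omega$, \equaref{eq:E} shows that $\sqrt{\mathcal E}$ decays at a rate of at least $2\omega/15>0.239\,W$. Moreover $\tau(z_0)-\tau(z_s)=[(T_0/T_s)^5-1]/16>122$. Hence
\[
|n_{\rm in}|\leq\sqrt{79/11}\;e^{-29}\sqrt{\mathcal E(z_0)}<10^{-12}.
\]

\emph{Source.} Now set $\mathbf n(z_0)=0$, and let a dot denote $d/dz$. Define
\[
q_\alpha=p_\alpha-\tfrac13,\quad L_{\alpha\beta}=p_\alpha\delta_{\alpha\beta}-p_\alpha p_\beta,\quad\nu=\tfrac23(\omega+\omega').
\]
The matrix $L$ is positive semi-definite and annihilates $(1,1,1)$. From \equaref{eq:C}, $\bar X=\frac{11}{79}n+\frac13\mathbf q\cdot\mathbf n$ and $p_\alpha(X_\alpha-\bar X)=\frac13(L\mathbf n)_\alpha$. With $\epsilon_\alpha=p_\alpha\epsilon$, \equaref{eq:BE} then gives
\begin{align}
\dot n&=\epsilon S-Wn-R,\qquad R=\tfrac43\,\omega\,\mathbf q\cdot\mathbf n,\label{eq:tot}\\
\dot{\mathbf n}&=\mathbf p\,\dot n-\nu L\mathbf n.\label{eq:vec}
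\end{align}
Let $\sigma(z)=\int^z\nu\,dz'$. Integrating the part of \equaref{eq:vec} orthogonal to $(1,1,1)$,
\[
\mathbf q\cdot\mathbf n(z)=\int_{z_0}^zdz'\,\mathbf q^Te^{-[\sigma(z)-\sigma(z')]L}\,\mathbf q\;\dot n(z').
\]
The kernel is non-negative. The equation $L\mathbf h=\mathbf q$ is solved by $h_\alpha=-1/(3p_\alpha)$, so
\[
\int_0^\infty d\sigma\,\mathbf q^Te^{-\sigma L}\mathbf q=\mathbf q\cdot\mathbf h=\sum_\alpha\frac1{9p_\alpha}-1<1.362 .
\]
In the last step, convexity places the maximum at $\mathbf p=(0.1,0.1,0.8)$. Let $D$ be the maximum of $|\dot n|$ on $[z_0,z_s]$. Since $\nu$ decreases, $|\mathbf q\cdot\mathbf n(z)|\leq1.362\,D/\nu(z)$. With \equaref{eq:ratio},
\begin{equation}\label{eq:R}
|R(z)|\leq4.4\,D/z^2 .
\end{equation}

It remains to bound $D$. For a function $\phi$, let $J[\phi](z)=\int_{z_0}^zdz'\,\phi(z')\,e^{\tau(z)-\tau(z')}$. Then \equaref{eq:tot} reads $n=J[\epsilon S]-J[R]$, so $n_{\rm fl}=-J[R](z_s)$. Since $W$ decreases, $|WJ[\phi]|\leq\max|\phi|$. Both $\epsilon S$ and $WJ[\epsilon S]$ lie between zero and $\epsilon\max S$, and therefore
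\[
D\leq\epsilon\max S+2\max|R|\leq\frac{8\epsilon r}{z_s}+0.022\,D,
\]
where we used Eqs.~(\ref{eq:S}), (\ref{eq:choice}) and (\ref{eq:R}). Thus $D\leq8.2\,\epsilon r/z_s$. Substituting $y=z_s/z$,
\[
|n_{\rm fl}|\leq\frac{4.4\,D}{z_s}\int_1^\infty dy\,e^{(1-y^5)/16}.
\]
The integral is at most $e^{1/16}16^{1/5}\Gamma(6/5)-1<0.71$. Hence $|n_{\rm fl}|<26\,\epsilon r/z_s^2<0.004\,\epsilon r$.

\section{Higher-Order Radiative Corrections}\label{sec:loops}
At our level of tuning, the two-loop contribution to $m_\nu$ is larger than the observed masses. Here we show that it, and all higher orders, can be absorbed in a small shift of $Y_3$.

First switch off the charged lepton Yukawa couplings and take $Y_i=y_i\hat a$ exactly. The theory is invariant under $U(2)$ transformations of the two doublets orthogonal to $\hat a$. To all orders, therefore,
\[
m_\nu=\mathcal F\,\hat a\hat a^T,\qquad\mathcal F=v^2\sum_i\frac{y_i^2}{M_i}+\text{loops}.
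\]
The tree-level function has a simple zero in the complex variable $y_3$. Loops change the individual terms, and their derivatives, by relative amounts of order $l_i\simeq0.06$ or $|Y_3|^2/16\pi^2\lesssim0.01$. A simple zero persists under such a perturbation, by the implicit function theorem.

Now displace $Y_3$ from this zero by a small vector $\delta$. The $U(2)$ symmetry gives
\[
m_\nu=\hat a\,(\mathcal T\delta)^T+(\mathcal T\delta)\,\hat a^T+\mathcal O(\delta^2).
\]
The real-linear map $\mathcal T$ is close to multiplication by $v^2y_3/M_3$, and so is invertible. Choosing $\mathcal T\delta=\frac12|a_+|\,a_-$ reproduces the target of \secref{sec:numass}, up to a remainder of relative size $\Lambda^{-2}$.

Finally, restore the charged lepton couplings, of which the largest is $h_\tau\simeq10^{-2}$. Corrections to $m_\nu$ with at least one index along $\hat a$ are again absorbed in $\delta$. The remaining $2\times2$ block needs two insertions of the symmetry breaking. By power counting it is of order
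\[
\frac{\lambda^2v^2}{M_2}\left(\frac{h_\tau^2}{16\pi^2}\right)^2\sim10^{-4}\,\text{eV},
\]
up to logarithms. It generates a small $m_1$, and its effect on the oscillation parameters is compensated by a small change of the inputs in $a_\pm$.

The shift of $Y_3$ changes $c_6$, $c_7$ and $\epsilon$ only by ordinary radiative corrections, because none of them involves a tuned cancellation. The Weinberg coefficient in the plasma differs from $m_\nu/v^2$ by terms no larger than order $c_7v^2$ or $c_7T^2$. These are small compared with the typical amplitude $80\,c_7T^2$ of \appref{sec:rates}.

\end{document}
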